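\documentclass[leqno,11pt]{article}
\usepackage[includehead,includefoot,margin=20mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
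\DeclareMathOperator{\Frac}{Frac}

\title{Projective equivalence of ideals and line bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\paragraph{Abstract}
The integrally closed ideals that are projectively equivalent to a given ideal $I$ are indexed by a numerical semigroup $S(I)$. We show that every numerical semigroup occurs in every Noetherian ring of dimension at least three. In particular, an ideal of a regular local ring need not be projectively equivalent to a projectively full ideal. For a normal surface singularity of geometric genus $p_g$, we prove that $S(I)$ contains all integers $n\geq 2p_g$, that this bound is sharp, and that $S(I)=\N$ for all $I$ exactly when the singularity is rational.
\par}

\section*{\centerline{Introduction}}

This article is about the roots of an ideal in a commutative Noetherian ring, taken up to integral closure.

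Such roots are recorded by a numerical semigroup. Our main result determines the semigroups that occur in an arbitrary ring of dimension at least three, see Theorem \ref{main}. For normal rings of dimension two, we obtain a sharp bound on their gaps and a characterization of rational singularities, see Theorem \ref{bound} and Theorem \ref{nonrational}.

We begin with two familiar situations. Let $I$ be a monomial ideal in a polynomial ring over a field $k$, and let $P$ be its Newton polyhedron. For positive integers $a,b$, the equation
\[
\overline{J^{b}}=\overline{I^{a}},
\]
where the bar denotes integral closure, has a solution $J$ exactly when $\frac ab P$ has integral vertices. The admissible ratios $a/b$ are therefore the multiples of the smallest one. For $I=(x^4,y^6)$, the integrally closed solutions are the integral closures of the powers of $(x^2,y^3)$.

Singular curves behave differently. Let $S$ be a numerical semigroup, that is, a submonoid of $\N=\{0,1,2,\ldots\}$ with finite complement. Let $I$ be the maximal ideal of
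\[
k[[\,t^{s}\mid s\in S\,]].
\]
Here the admissible ratios are the numbers $s/e$, where $s$ is a nonzero element of $S$ and $e$ is the smallest one. This example rests on the failure of normality.

Following Samuel \cite{Sa}, two ideals $I,J$ are called \emph{projectively equivalent} if $\overline{J^{b}}=\overline{I^{a}}$ for some $a,b>0$. Let $\mathbf P(I)$ be the set of integrally closed ideals projectively equivalent to a regular proper ideal $I$. McAdam, Ratliff and Sally \cite{MRS} proved that $\mathbf P(I)$ is linearly ordered and discrete. Ciuperca, Heinzer, Ratliff and Rush \cite{CHRR1} indexed it by the nonzero elements of a numerical semigroup $S(I)$. The equality $S(I)=\N$ means that $\mathbf P(I)$ consists of the integral closures of the powers of one ideal. That ideal and the set $\mathbf P(I)$ are then called \emph{projectively full}.

By Zariski's factorization theory, $S(I)=\N$ for all ideals of a two-dimensional regular local ring \cite{CHRR1}. A two-dimensional normal local domain whose maximal ideal is not projectively full is given in \cite{CHRR2}. In a domain containing $\mathbb Q$, the set $\mathbf P(I)$ becomes projectively full after a suitable finite extension \cite{CHRR3}. See \cite{HRR}, \cite{De} for further positive results.

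These works leave two questions, which to our knowledge have remained open. Is $\mathbf P(I)$ always projectively full in a regular local ring? More generally, which numerical semigroups are of the form $S(I)$ in a regular ring, or in a normal one? The following statement answers both (see Theorem \ref{main}).

\begin{theorem*}
Let $R$ be a Noetherian ring and let $\fm$ be a maximal ideal of height at least $3$. For every numerical semigroup $S$ there is an $\fm$-primary ideal $I$ such that $S(I)=S$.
\end{theorem*}

For instance, fix eight general points of the projective plane, and let $I\subset\mathbb C[x,y,z]$ be generated by $(x,y,z)^8$ and by the sextic forms singular at these points. Then $S(I)=\{0,2,3,4,\ldots\}$, see Example \ref{delpezzo}. The theorem also shows that the degrees of the extensions in \cite{CHRR3} cannot be bounded, even for a fixed polynomial ring in three variables (see Corollary \ref{degree}).

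The proof compares $S(I)$ with the set of integers $n$ for which $L^n$ is globally generated, where $L$ is a line bundle on a projective curve. We place the curve in the closed fiber of a blow-up of $\Spec R$. We then blow up a divisor on the curve, chosen so that an exceptional line bundle restricts to $L$. The device of prescribing a restriction by blowing up points of a curve goes back to Zariski \cite{Za}. What we have to prove is that the curve is the only obstruction to global generation, although the number of points grows with the positivity that we impose (see Lemma \ref{generation}).

In dimension two the available curves have bounded genus, and the answer changes accordingly (see \ref{bound}, \ref{sharp} and \ref{nonrational}).

\begin{theorem*}
Let $R$ be a two-dimensional excellent normal local domain with algebraically closed residue field and geometric genus $p_g$.
\begin{enumerate}
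\item[\rm (i)] For every nonzero proper ideal $I$, the semigroup $S(I)$ contains all integers $n\geq 2p_g$. For each value of $p_g\geq1$, there are examples in which $2p_g-1\notin S(I)$.
\item[\rm (ii)] The set $\mathbf P(I)$ is projectively full for every nonzero proper ideal $I$ if and only if $R$ has a rational singularity.
\end{enumerate}
\end{theorem*}

The case $p_g=0$ of (i) also follows from a theorem of Lipman \cite[12.1]{Li1}. Assertion (ii) may be compared with Cutkosky's characterization of rational singularities by products of integrally closed ideals \cite{Cu}.

The text has four sections. The first one recalls the definition of $S(I)$ and studies its behavior under blow-ups. The second constructs ideals from line bundles on curves. Section $3$ treats rings of dimension at least three, and section $4$ is devoted to surfaces.

\medskip
All rings are commutative and Noetherian. No assumption is made on the characteristic, which may be mixed. The length of a module is denoted by $\ell$.

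\section{Projective equivalence and numerical semigroups}

We first restate the definitions in terms of valuations. Our reference for integral closure is \cite{HS}.

\begin{para}
By a \emph{valuation} of a ring $R$ we mean a function $v\colon R\to\N\cup\{\infty\}$ induced by a homomorphism from $R$ to a discrete valuation ring. For an ideal $I$ we put $v(I)=\min_{x\in I}v(x)$. An element $x$ belongs to $\overline I$ if and only if $v(x)\geq v(I)$ for all $v$. If $R$ is a domain and not a field, the discrete valuation rings between $R$ and $\Frac R$ suffice \cite[\S6.8]{HS}.

Let $\alpha=a/b$ be a positive rational number. Then $\overline{J^b}=\overline{I^a}$ holds if and only if
\[
v(J)=\alpha\,v(I)\qquad\text{for all valuations } v.
\]
In this case we write $J\sim I^{\alpha}$. This relation is preserved when ideals are extended along a ring homomorphism, and it implies that $I$ and $J$ have the same radical.
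\end{para}

\begin{para}
Assume that $0<v(I)<\infty$ for some $v$. This holds for a nonzero proper ideal of a domain, and for an ideal primary to a maximal ideal of positive height. Put
\[
U(I)=\{0\}\cup\{\,\alpha\in\mathbb Q_{>0}\mid J\sim I^{\alpha}\text{ for some ideal }J\,\}.
\]
This set contains $1$, is contained in $\frac1{v(I)}\N$, and is stable under addition, since ideals can be multiplied. It therefore generates a group $\gamma\Z$ with $\gamma>0$, and
\[
S(I)=\gamma^{-1}U(I)
\]
is a numerical semigroup. In particular, the monoid $U(I)$ is finitely generated. The assignment $\alpha\mapsto\overline J$ is a bijection from $U(I)\setminus\{0\}$ to $\mathbf P(I)$, and $S(I)$ is the semigroup of \cite{CHRR1}.
\end{para}

\begin{para}\label{completion}
Let $I$ be primary to a maximal ideal $\fm$. Every ideal projectively equivalent to $I$ is again $\fm$-primary. The $\fm$-primary ideals of $R$, of $R_\fm$ and of the completion $\widehat{R_\fm}$ correspond bijectively, and integral dependence can be tested after a faithfully flat extension \cite[\S1.6]{HS}. Hence $U(I)$ is the same in these three rings. It is also unchanged when we divide by the nilradical, since every valuation factors through the quotient.
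\end{para}

The next lemma deals with principal factors.

\begin{lemma}\label{principal}
Let $A$ be a normal local domain and let $e\in A$ be nonzero.
\begin{enumerate}
\item[\rm (i)] If $J\sim(e)^{a/b}$, then $J$ is principal and $J^b=(e^a)$.
\item[\rm (ii)] If $A$ is regular of dimension at least $2$ and $I'$ is primary to its maximal ideal, then $U(eI')\subset U(I')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ideal $(e^a)$ is integrally closed, so $J^b$ is a reduction of it. Thus $J^be^{ar}=(e^{a(r+1)})$ for some $r$, and $J^b=(e^a)$. It follows that $J$ is invertible, hence principal.

(ii) Let $J\sim(eI')^{a/b}$. Since $A$ is factorial, we can write $J=fJ'$ with $J'$ contained in no prime of height one. The valuations attached to these primes show that $f^b$ and $e^a$ differ by a unit. Hence $v(J')=\frac ab\,v(I')$ for every discrete valuation of $\Frac A$ that is nonnegative on $A$.
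\end{proof}

The following result allows us to move an example from a regular point of a blow-up down to the original ring.

\begin{proposition}\label{transfer}
Let $(R,\fm)$ be a local ring and let $Y$ be the blow-up of an $\fm$-primary ideal $\fa$. Let $y\in Y$ be a closed point such that $\OO_{Y,y}$ is regular of dimension at least $2$. For every ideal $I'$ primary to the maximal ideal of $\OO_{Y,y}$, there is an $\fm$-primary ideal $I\subset R$ with $U(I)=U(I')$.
\end{proposition}

\begin{proof}
Choose positive generators $\alpha_1=1,\alpha_2,\ldots,\alpha_r$ of $U(I')$ and ideals $J_i'\sim (I')^{\alpha_i}$, with $J_1'=I'$. Let $\cJ_i\subset\OO_Y$ be the coherent ideal which has stalk $J_i'$ at $y$ and is the unit ideal elsewhere. It comes from a homogeneous ideal of the Rees algebra $\bigoplus_t\fa^t$. For large $t$, the part of degree $t$ of that ideal generates $\fa^t\cJ_i$. So for $N$ large and divisible there are ideals $J_i\subset\fa^{N\alpha_i}$ with
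\[
J_i\OO_Y=\fa^{N\alpha_i}\cJ_i .
\]
They are $\fm$-primary, because $Y\to\Spec R$ is an isomorphism away from $\fm$. Put $I=J_1$.

Let $v$ be the valuation given by a homomorphism $R\to V$. If $v(\fm)=\infty$, then $v(J_i)=v(I)=\infty$. Otherwise $\Spec V\to\Spec R$ lifts to $Y$. We then have $v(\cJ_i)=\alpha_iv(\cJ_1)$, both sides being zero unless the closed point maps to $y$. In all cases $v(J_i)=\alpha_iv(I)$, so $U(I')\subset U(I)$.

Conversely, let $e$ generate $\fa\OO_{Y,y}$. Extension of ideals gives $U(I)\subset U(e^NI')$, and Lemma \ref{principal}(ii) finishes the proof.
\end{proof}

\section{Integrally closed ideals and line bundles on curves}

Here we attach an ideal to a line bundle on an exceptional curve, and we compute its semigroup.

\begin{notation}\label{setting}
Let $(R,\fm,k)$ be a normal local domain, and let $\fa$ be an $\fm$-primary ideal whose blow-up $Y$ is regular. We write $\OO_Y(1)=\fa\OO_Y$. This sheaf is ample, and $H^0(Y,\OO_Y)=R$.

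Let $B\subset Y$ be a one-dimensional closed subscheme supported in the closed fiber, and let $L$ be a line bundle on $B$. The set
\[
F(L)=\{\,n\in\N\mid L^n\text{ is globally generated}\,\}
\]
is a submonoid of $\N$, so it is finitely generated.

Given $N>0$, we consider effective Cartier divisors $Z$ on $B$ such that
\begin{equation}\label{class}
\OO_Y(N)|_B\otimes\OO_B(-Z)\cong L .
\end{equation}
We denote by $\cI_B\subset\cI_Z$ the ideals of $B$ and $Z$ in $\OO_Y$, and we put
\[
\cA=\fa^N\cI_Z=\cI_Z(N).
\]
Restriction to $B$ gives surjections $\cA^n\to L^n$, which are compatible with products.
\end{notation}

In the next lemma it is essential that $N_0$ does not depend on $Z$.

\begin{lemma}\label{generation}
There is an integer $N_0$ with the following property. If $N\geq N_0$ and $Z$ satisfies \eqref{class}, then $\cA^n$ is globally generated for every $n\in F(L)$.
\end{lemma}

\begin{proof}
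A product of globally generated ideals is globally generated. So it suffices to find $N_0$ for one fixed positive $n\in F(L)$. Filter $\cA^n$ by the subsheaves
\[
\cF_j=\big(\cI_B^{\,j}\,\cI_Z^{\,n-j}\big)(nN),\qquad 0\leq j\leq n .
\]
For $j<n$, multiplication induces a surjection
\[
\big(\cI_B^{\,j}/\cI_B^{\,j+1}\big)\otimes_{\OO_B}\big(\cI_Z/\cI_B\big)^{\otimes(n-j)}
\longrightarrow \cI_B^{\,j}\cI_Z^{\,n-j}\big/\cI_B^{\,j+1}\cI_Z^{\,n-j-1}.
\]
By \eqref{class} we have $(\cI_Z/\cI_B)(N)\cong L$. Hence $\cF_j/\cF_{j+1}$ is a quotient of
\[
\cG_j=\big(\cI_B^{\,j}/\cI_B^{\,j+1}\big)\otimes L^{n-j}\otimes\OO_Y(jN).
\]
The sheaves $\cG_1,\ldots,\cG_{n-1}$ and $\cF_n=\cI_B^{\,n}(nN)$ do not involve $Z$. By Serre's theorems, there is $N_0$ such that for $N\geq N_0$ they are globally generated and have vanishing $H^1$. Both properties pass from $\cG_j$ to $\cF_j/\cF_{j+1}$, since the kernel is supported in dimension at most one and so has no $H^2$. By descending induction on $j$, the sheaf $\cF_1$ is globally generated and $H^1(Y,\cF_1)=0$.

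Finally, $\cF_0/\cF_1$ is a quotient of $\cG_0=L^n$, so it is globally generated, and its sections lift to $\cF_0$. Therefore $\cF_0=\cA^n$ is globally generated.
\end{proof}

\begin{para}\label{good}
We call $Z$ \emph{admissible} if at each point $z\in Z$ there are a regular system of parameters $w_1,\ldots,w_d$ of $\OO_{Y,z}$ and an integer $b\geq1$ with
\[
\cI_{Z,z}=(w_1^b,w_2,\ldots,w_d),
\]
and if $b=1$ for at least one $z$. The $n$-th power of this ideal is the set of elements of value at least $nb$ for the monomial valuation with weights $(1,b,\ldots,b)$. It is therefore integrally closed, see also \cite{Go}. Since $\fa\OO_Y$ is invertible and $Y$ is normal, all the ideals $\cA^n$ are integrally closed when $Z$ is admissible.
\end{para}

\begin{theorem}\label{curves}
In the setting of \ref{setting}, assume that one of the following conditions holds.
\begin{enumerate}
\item[\rm (a)] $B$ is an integral regular curve;
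\item[\rm (b)] $\dim R=2$, the field $k$ is algebraically closed, and $B$ is an effective divisor with a component of multiplicity one.
\end{enumerate}
If $F(L)$ is a numerical semigroup, then there is an $\fm$-primary ideal $I\subset R$ with $S(I)=F(L)$.
\end{theorem}

\begin{proof}
We first show that for large $N$ there is an admissible $Z$ satisfying \eqref{class}. Put $M=\OO_Y(N)|_B\otimes L^{-1}$.

In case (a), fix a closed point $p\in B$. For large $N$, the bundle $M(-p)$ has a section that does not vanish at $p$. Let $Z$ be the sum of $p$ and the divisor of this section. Locally $\cI_B$ is generated by all but one of the members of a regular system of parameters, so $Z$ is admissible.

In case (b), take $N$ so large that $M$ is very ample on $B_{\rm red}$ and $H^0(B,M)\to H^0(B_{\rm red},M)$ is onto. By Bertini's theorem, some section on $B_{\rm red}$ has only simple zeros, all at regular points of $B_{\rm red}$. Lift it to $B$. The lift is a nonzerodivisor because $B$ has no embedded points. Its divisor $Z$ meets every component, and at a point of a component of multiplicity $b$ its ideal has the form $(w_1^b,w_2)$. So $Z$ is admissible.

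Fix such $N$ and $Z$, with $N\geq N_0$. For a positive $n\in F(L)$ put
\[
J_n=H^0(Y,\cA^n)\subset R .
\]
By Lemma \ref{generation} we have $J_n\OO_Y=\cA^n$. In particular $J_n$ is $\fm$-primary. Choose a positive $q\in F(L)$ and let $I=J_q$. We claim that
\begin{equation}\label{claim}
U(I)=\tfrac1q\,F(L).
\end{equation}
This proves the theorem, since $F(L)$ generates the group $\Z$.

A discrete valuation $v$ of $\Frac R$ that is nonnegative on $R$ has a center on $Y$, and $v(J_n)=n\,v(\cA)$. Hence $J_n\sim I^{n/q}$, which gives one inclusion in \eqref{claim}.

For the other one, let $J\sim I^{n/q}$, where $n$ is a positive rational number. Choose $z\in Z$ such that $\cI_{Z,z}$ is the maximal ideal $\fm_z$. The ring $\OO_{Y,z}$ has dimension at least $2$, and $I\OO_{Y,z}$ is the product of a principal ideal and $\fm_z^q$. By Lemma \ref{principal}(ii), $n/q\in U(\fm_z^q)$. Evaluating at the $\fm_z$-adic order shows that $n$ is an integer.

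The ideals $J\OO_Y$ and $\cA^n$ now have the same integral closure. By \ref{good}, $J\OO_Y$ is contained in $\cA^n$ and is a reduction of it. Thus
\[
J\cA^{nr}=\cA^{n(r+1)}\qquad\text{for some } r .
\]
Let $\mathcal K\subset L^n$ be the subsheaf generated by the images of the elements of $J$. Restricting the last equality to $B$, we find that $\mathcal K\otimes L^{nr}\to L^{n(r+1)}$ is onto. Since $L$ is invertible, $\mathcal K=L^n$. Hence $n\in F(L)$, and \eqref{claim} follows.
\end{proof}

\section{Projective equivalence in dimension at least three}

To apply Theorem \ref{curves} we need a curve with a prescribed semigroup, and a regular scheme in which to place it. The next two lemmas provide them.

\begin{lemma}\label{weighted}
Let $k$ be an algebraically closed field and let $S$ be a numerical semigroup. There are a smooth connected projective curve $C$ over $k$ and a line bundle $L$ on $C$ such that $F(L)=S$.
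\end{lemma}

\begin{proof}
Let $a_1,\ldots,a_r$ be positive generators of $S$. Consider the graded ring
\[
P=k[x_1,y_1,\ldots,x_r,y_r],\qquad \deg x_i=\deg y_i=a_i .
\]
Let $W\subset\Proj P$ be the open set on which $(x_i,y_i)\neq(0,0)$ for all $i$. It has dimension $2r-1$, and its complement has dimension at most $2r-3$. The $a_i$ have greatest common divisor $1$, so near each point of $W$ there is an invertible Laurent monomial of degree $1$. Consequently $(\mathbb A^2\setminus0)^r\to W$ is a Zariski locally trivial $\mathbb G_m$-bundle. Thus $W$ is smooth, the sheaf $\OO_W(1)$ is invertible, and $\OO_W(n)=\OO_W(1)^{\otimes n}$. The sections $x_i,y_i$ generate $\OO_W(a_i)$.

Choose $t>0$ such that the forms of degree $t$ embed $\Proj P$ in a projective space. By Bertini's theorem, $2r-2$ general forms of degree $t$ cut out a smooth projective curve $C$ contained in $W$. Put $L=\OO_W(1)|_C$. Then $S\subset F(L)$.

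Let $A$ be the quotient of $P$ by these forms. It is a complete intersection of dimension $2$, so it has depth $2$ and equals the ring of functions on its punctured spectrum. In other words,
\[
A=\bigoplus_{n\in\Z}H^0(C,L^n).
\]
In degree $0$ this shows that $C$ is connected. For $n\notin S$ we have $P_n=0$, so $L^n$ has no nonzero section.
\end{proof}

\begin{lemma}\label{regularpoint}
Let $(R,\fm,k)$ be a complete reduced local ring of dimension $d\geq1$. There is an $\fm$-primary ideal whose blow-up has a closed point with a regular local ring of dimension at least $d$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a minimal prime such that $R_1=R/\mathfrak p$ has dimension $d$. Since $R_1$ is excellent, the normalized blow-up of its maximal ideal is of finite type over $R_1$. Its closed fiber is a Cartier divisor of dimension $d-1$. Let $V$ be the local ring at the generic point of a component of that dimension. It is a discrete valuation ring dominating $R_1$, and its residue field has transcendence degree $d-1$ over $k$. Denote its valuation by $v$.

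Write $V$ as a localization of $R_1[f_1/g,\ldots,f_s/g]$, with $f_i,g\in\fm$ and $g\notin\mathfrak p$. Multiply the $f_i$ and $g$ by an element which lies in all the other minimal primes but not in $\mathfrak p$. Then $g\mathfrak p=0$, so $R_g=(R_1)_g$. Put
\[
\fa=(g,f_1,\ldots,f_s)+\fm^N,\qquad\text{where } N\,v(\fm)\geq v(g),
\]
and let $Y$ be the blow-up of $\fa$. The ring $R[\fa/g]\subset R_g$ of one of its affine charts lies between $R_1[f_1/g,\ldots,f_s/g]$ and $V$. Hence $V=\OO_{Y,\xi}$ for a point $\xi$ of the closed fiber.

The closure of $\xi$ is a projective $k$-variety of dimension $d-1$. The regular locus of the excellent scheme $Y$ is open and contains $\xi$, so it contains a closed point $y$ of this variety. We have $\dim\OO_{Y,y}\geq 1+(d-1)$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a Noetherian ring and let $\fm$ be a maximal ideal of height at least $3$. For every numerical semigroup $S$ there is an $\fm$-primary ideal $I$ such that $S(I)=S$.
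\end{theorem}

\begin{proof}
By \ref{completion} we may suppose that $R$ is complete, local and reduced. By Lemma \ref{regularpoint} and Proposition \ref{transfer}, it then suffices to treat a regular local ring $(R,\fm,k)$ of dimension $d\geq3$.

Take $(C,L)$ over $\bar k$ as in Lemma \ref{weighted}. The curve $C$ is birational to a plane curve. By embedded resolution of curves, it embeds in a surface $T$ obtained from $\PP^2_{\bar k}$ by finitely many blow-ups of points. The surface, the centers, the embedding and $L$ are defined over a finite extension $k_1$ of $k$. The set $F(L)$ does not change under extension of the ground field.

Every simple finite extension of $k$ is the residue field of a closed point of the exceptional divisor $\PP^{d-1}_k$ of the blow-up of $\fm$. The local ring of the blow-up at that point is regular of dimension $d$. Applying Proposition \ref{transfer} finitely many times, we may therefore suppose that $k=k_1$.

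Now blow up $\fm$ and choose a plane $\PP^2_k\subset\PP^{d-1}_k$. This is possible because $d\geq3$. Blow up in the ambient scheme, one after another, the points used to construct $T$. We obtain a regular scheme $Y$ in which the strict transform of the plane is $T$. The morphism $Y\to\Spec R$ is a composite of blow-ups with centers over $\fm$, so it is the blow-up of an $\fm$-primary ideal. Its closed fiber contains $C$. Theorem \ref{curves}(a) gives an $\fm$-primary ideal $I$ with $S(I)=F(L)=S$.
\end{proof}

The next consequence concerns the finite extensions studied in \cite{CHRR3} and \cite{HRR}.

\begin{corollary}\label{degree}
Let $R$ be a normal domain of dimension at least $3$, and let $M\geq2$ be an integer. There is a nonzero proper ideal $I\subset R$ with the following property. If $A\supset R$ is a finite extension domain and $\mathbf P(IA)$ is projectively full, then $[\Frac A:\Frac R]\geq M$.
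\end{corollary}

\begin{proof}
By Theorem \ref{main}, choose $I$ with $S(I)=\{0,M,M+1,\ldots\}$, and write $U(I)=\gamma S(I)$. Let $A$ be as in the statement and let $\delta$ be its degree. The monoid $U(IA)$ is generated by one element and contains $U(I)$. It therefore contains $\gamma$. Let $J=(f_1,\ldots,f_s)\subset A$ satisfy $J\sim(IA)^\gamma$.

Let $\sigma_1,\ldots,\sigma_\delta$ be the embeddings of $\Frac A$ in a normal closure over $\Frac R$, each repeated according to the inseparable degree. Consider the norm
\[
\prod_{j=1}^{\delta}\big(\sigma_j(f_1)t_1+\cdots+\sigma_j(f_s)t_s\big),
\]
where the $t_i$ are variables. Its coefficients lie in $R$, since $R$ is normal. Let $J'$ be the ideal they generate.

Let $v$ be a discrete valuation of $\Frac R$ that is nonnegative on $R$, and extend it to the normal closure. By Gauss's lemma,
\[
v(J')=\sum_{j=1}^{\delta} v(\sigma_j(J))=\delta\gamma\,v(I).
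\]
Thus $\delta\in S(I)$, and so $\delta\geq M$.
\end{proof}

The smallest nontrivial semigroup has an explicit realization.

\begin{example}\label{delpezzo}
Let $R=\mathbb C[x,y,z]$ and $\fm=(x,y,z)$. Blow up $\fm$, and then eight general points $p_1,\ldots,p_8$ of the exceptional plane. In the resulting threefold $Y$, the strict transform $E$ of the plane is a del Pezzo surface of degree $1$. Let $G_1,\ldots,G_8$ be the other exceptional divisors, and put
\[
D=3E+4(G_1+\cdots+G_8).
\]
Then $\OO_Y(-D)|_E=\OO_E(-K_E)$. Recall that $|-K_E|$ has a base point, while $|-nK_E|$ has none for $n\geq2$.

For $n\geq2$, let $J_n$ be generated by $\fm^{4n}$ and by the forms of degree $3n$ with multiplicity at least $n$ at each $p_i$. These forms generate $\OO_Y(-nD)$ along $E$, and $\fm^{4n}$ generates it away from $E$. So $J_n\OO_Y=\OO_Y(-nD)$. With $I=J_2$, we get $J_n\sim I^{n/2}$.

Conversely, if $J\sim I^{\beta/2}$, then $J\OO_Y=\OO_Y(-\beta D)$ by Lemma \ref{principal}(i). Hence $3\beta$ and $4\beta$ are integers, and so is $\beta$. The base point excludes $\beta=1$. Thus $S(I)=\{0,2,3,4,\ldots\}$.
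\end{example}

\section{Projective equivalence and normal surface singularities}

In this section, up to Theorem \ref{nonrational}, $(R,\fm,k)$ is an excellent normal local domain of dimension $2$, and $k$ is algebraically closed.

\begin{para}\label{surfaces}
We use the following facts from \cite{Li1}, \cite{Li2}. Every normal scheme $X$ that is projective and birational over $\Spec R$ is dominated by a regular one $Y$, called a \emph{resolution}. The \emph{geometric genus}
\[
p_g=\ell\big(H^1(Y,\OO_Y)\big)
\]
is finite and does not depend on $Y$. The singularity is \emph{rational} if $p_g=0$. The Leray spectral sequence gives $\ell(H^1(X,\OO_X))\leq p_g$.

The intersection form on the exceptional curves of $Y$ is negative definite. Hence, if $Y\neq\Spec R$, some exceptional divisor is ample, and $Y$ is the blow-up of an $\fm$-primary ideal.
\end{para}

The following lemma is a variant of the curve embedding theorem of Catanese, Franciosi, Hulek and Reid \cite{CFHR}. We include the proof, which follows their argument.

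\begin{lemma}\label{cfhr}
Let $X$ be a projective $R$-scheme whose closed fiber $X_0$ has dimension at most one. Let $H$ be a line bundle on $X$ that is not globally generated. Then there is a nonempty closed subscheme $\Gamma\subset X_0$, of pure dimension one and without embedded points, such that
\[
\deg H|_\Gamma\leq 1-2\chi(\OO_\Gamma).
\]
\end{lemma}

\begin{proof}
Let $x$ be a closed point at which all sections of $H$ vanish, and put $\cF=\cI_xH$. Then $H^1(X,\cF)\neq0$. Coherent sheaves on $X$ have no $H^2$, so $H^1$ is right exact. By Nakayama's lemma, $H^1(X_0,\cF/\fm\cF)\neq0$. Hence $X_0$ has dimension one, and Serre duality gives a nonzero map $\cF\to\omega_{X_0}$.

Let $\cG$ be its image, and let $\Gamma$ be defined by the annihilator of $\cG$. The sheaf $\omega_{X_0}$ has no nonzero subsheaf of finite length. The same is then true of $\cG$ and of $\OO_\Gamma\subset\mathcal End(\cG)$. So $\Gamma$ is a Cohen--Macaulay curve, and
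\[
\cG\subset\mathcal Hom(\OO_\Gamma,\omega_{X_0})=\omega_\Gamma .
\]
Away from $x$ we have $\cG=H|_\Gamma$. The sheaves $\cG$ and $\cI_x\cdot H|_\Gamma$ are quotients of $\cF$ which agree away from $x$ and have no nonzero subsheaf of finite length. They are therefore equal.

The sheaves $\OO_\Gamma$ and $\omega_\Gamma$ have the same length at each generic point, so $\omega_\Gamma/\cG$ has finite length. We obtain
\[
\deg H|_\Gamma+\chi(\OO_\Gamma)-1\leq\chi(\cG)\leq\chi(\omega_\Gamma)=-\chi(\OO_\Gamma).\qedhere
\]
\end{proof}

\begin{theorem}\label{bound}
For every nonzero proper ideal $I\subset R$, the semigroup $S(I)$ contains all integers $n\geq2p_g$. In particular, only finitely many semigroups occur in $R$, and only $\N$ occurs if the singularity is rational.
\end{theorem}

\begin{proof}
Write $U(I)=\gamma S(I)$. Let $X$ be the normalized blow-up of $I$, and write $I\OO_X=\OO_X(-D)$. If $s\in S(I)$ is positive and $J\sim I^{s\gamma}$, then Lemma \ref{principal}(i) shows that $J\OO_X$ is invertible with divisor $s\gamma D$. Since $S(I)$ contains two consecutive positive integers, $\gamma D$ is an effective Cartier divisor. The line bundle $H=\OO_X(-\gamma D)$ is ample.

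Let $n$ be a positive integer outside $S(I)$. If $H^n$ were globally generated, the ideal $J=H^0(X,H^n)$ would satisfy $J\sim I^{n\gamma}$. So $H^n$ is not globally generated, and Lemma \ref{cfhr} gives a curve $\Gamma$ in the closed fiber with
\[
n\leq\deg H^n|_\Gamma\leq1-2\chi(\OO_\Gamma)\leq 2h^1(\OO_\Gamma)-1 .
\]
The map $H^1(X,\OO_X)\to H^1(\Gamma,\OO_\Gamma)$ is onto. By \ref{surfaces}, we conclude that $n\leq2p_g-1$.
\end{proof}

\begin{example}\label{sharp}
The bound is attained for every positive value of $p_g$. Let $C$ be a smooth projective curve of genus $g\geq1$ over $k$, and let $M$ be a line bundle of degree at least $2g+1$. Let $R$ be the local ring at the vertex of the cone $\Spec\bigoplus_{j\geq0}H^0(C,M^j)$. The blow-up of $\fm$ is a resolution with exceptional curve $C$, and
\[
p_g=\sum_{j\geq0}h^1(C,M^j)=g .
\]
Fix $x\in C$. The group $\operatorname{Pic}^0(C)$ is divisible, so there is a line bundle $L$ of degree $1$ with $L^{2g-1}\cong\omega_C(x)$. This power has a base point at $x$, while $F(L)$ contains all large integers. Theorem \ref{curves}(a) gives an ideal $I$ with $2p_g-1\notin S(I)$.
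\end{example}

A nonrational singularity may have only rational exceptional curves. To treat the general case we use nonreduced curves.

\begin{para}\label{cycles}
Suppose that $R$ is complete. A resolution $Y$ then has an invertible dualizing sheaf $\omega_Y$. A \emph{cycle} is an effective divisor $B$ supported in the closed fiber. We put
\[
h(B)=\ell\big(H^1(B,\OO_B)\big),\qquad \omega_B=\omega_Y(B)|_B .
\]
The function $h$ is nondecreasing. For a line bundle $M$ on $B$, the modules $H^i(B,M)$ and $H^{1-i}(B,\omega_B\otimes M^{-1})$ are Matlis dual. For each component $E$ of $B$ there is an exact sequence
\begin{equation}\label{adjunction}
0\longrightarrow\omega_{B-E}\longrightarrow\omega_B\longrightarrow\omega_B|_E\longrightarrow0 .
\end{equation}

We call $B$ \emph{minimal} if $h(B)>0$ and $h(B')=0$ for every cycle $B'<B$. In this case $\omega_B$ has a nonzero section, and by \eqref{adjunction} its restriction to every component is nonzero. In particular, $\omega_B$ has nonnegative degree on every component.
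\end{para}

Minimal cycles of this kind go back to Laufer \cite{La}. Blow-ups at general points of such cycles are used in a similar way in \cite{OWY}.

\begin{lemma}\label{reduced}
If $R$ is complete and $p_g>0$, then some resolution carries a minimal cycle with a component of multiplicity one.
\end{lemma}

\begin{proof}
By the theorem on formal functions, some cycle has $h>0$. So minimal cycles exist. Among all minimal cycles on all resolutions, choose $B\subset Y$ such that $h(B)$ is least and, subject to this, the smallest multiplicity $b$ of a component is least. Suppose that $b\geq2$.

Let $E$ be a component of multiplicity $b$, and let $\theta$ be a nonzero section of $\omega_B$. Choose a closed point $y\in E$ at which $B_{\rm red}$ is regular and $\theta$ does not vanish. Let $\pi\colon Y'\to Y$ be the blow-up of $y$, with exceptional curve $G$. Put
\[
B'=\pi^*B-G .
\]
The multiplicity of $G$ in $B'$ is $b-1$. By the projection formula, $h(\pi^*D)=h(D)$ for every cycle $D$ on $Y$. The kernel of $\OO_{\pi^*B}\to\OO_{B'}$ is a line bundle of degree $-1$ on $G\cong\PP^1$. Hence $h(B')=h(B)$.

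We check that $B'$ is minimal. If $E_1'$ is the strict transform of a component $E_1$ of $B$, then $B'-E_1'\leq\pi^*(B-E_1)$. So $h(B'-E_1')=0$. It remains to consider $B'-G$. Since $\omega_{Y'}=(\pi^*\omega_Y)(G)$, the sheaf $\omega_{B'}$ is the pullback of $\omega_B$, and $\pi^*\theta$ does not vanish on $G$. By \eqref{adjunction} and duality,
\[
h(B'-G)<h(B')=h(B).
\]
If $h(B'-G)$ were positive, then $B'-G$ would contain a minimal cycle contradicting the choice of $h(B)$. So it is zero.

Thus $B'$ is minimal, $h(B')=h(B)$, and $B'$ has a component of multiplicity $b-1$. This contradicts the choice of $b$.
\end{proof}

\begin{theorem}\label{nonrational}
If $p_g>0$, then there is an $\fm$-primary ideal $I\subset R$ such that $S(I)\neq\N$.
\end{theorem}

\begin{proof}
The completion of $R$ is normal and has the same geometric genus. By \ref{completion} we may suppose that $R$ is complete. Let $B\subset Y$ be a cycle as in Lemma \ref{reduced}. Choose a regular closed point $x$ of $B$, and put
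\[
L=\omega_B(x).
\]

The map $H^1(B,\omega_B)\to H^1(B,L)$ is dual to the inclusion $H^0(B,\OO_B(-x))\subset H^0(B,\OO_B)$, which misses the element $1$. So this map is not injective. The exact sequence
\[
0\longrightarrow\omega_B\longrightarrow L\longrightarrow L|_x\longrightarrow0
\]
then shows that every section of $L$ vanishes at $x$. Hence $1\notin F(L)$.

By \ref{cycles}, the degree of $L$ is nonnegative on every component of $B$, and it is positive on the component through $x$. Let $n>0$ and suppose that $L^n$ is not globally generated. Lemma \ref{cfhr}, applied to $X=B$, gives a subscheme $\Gamma\subset B$ with
\[
n\deg L|_\Gamma\leq1-2\chi(\OO_\Gamma).
\]
As $\Gamma$ has pure dimension one and no embedded points, it is a nonzero cycle on $Y$. If $\Gamma<B$, then $h(\Gamma)=0$ and the right side is negative, which is impossible. If $\Gamma=B$, then $\deg L|_\Gamma>0$ and the inequality bounds $n$.

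Therefore $F(L)$ is a numerical semigroup different from $\N$. We conclude by Theorem \ref{curves}(b).
\end{proof}

In a discrete valuation ring we always have $S(I)=\N$. Together with Theorems \ref{main}, \ref{bound} and \ref{nonrational}, this gives the following classification.

\begin{corollary}
Let $R$ be an excellent normal local domain of positive dimension with algebraically closed residue field. Let $\Sigma(R)$ be the set of semigroups $S(I)$, where $I$ runs over the nonzero proper ideals of $R$.
\begin{enumerate}
\item[\rm (i)] If $\dim R=1$, or if $\dim R=2$ and the singularity is rational, then $\Sigma(R)=\{\N\}$.
\item[\rm (ii)] If $\dim R=2$ and the singularity is not rational, then $\Sigma(R)$ is finite and contains a semigroup other than $\N$.
\item[\rm (iii)] If $\dim R\geq3$, then $\Sigma(R)$ is the set of all numerical semigroups.
\end{enumerate}
\end{corollary}

\end{document}
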